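\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exponentially long-lived breathers in quasi-2D perovskite superlattices with layer-resolved exciton--phonon interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breathers were recently predicted in a nonlocal nonlinear Schr\"odinger model of superfluorescent perovskite superlattices. They were obtained for an exciton--phonon interaction that is the same for every pair of layers, so that tunnelling can be removed by a change of variables. We prove that breathers exist and are stable for a broad class of layer-dependent interactions, which need not be close to this symmetric one. At large tunnelling strength $J$, every solution of bounded in-plane energy and norm nearly conserves an averaged energy and certain miniband populations up to times $\exp(cJ^{\alpha})$. The exponent is $\alpha=1/2$ for two or three layers and $\alpha\ge2/(N+3)$ for a uniform superlattice of $N$ layers. At sufficiently large exciton norm, the constrained minimizers of the averaged energy are breathers. They are orbitally stable over these times against all small finite-energy perturbations, with no radial symmetry, analyticity or confinement assumed. In the symmetric model the stability holds for all times.
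\end{abstract}
\maketitle

\section*{INTRODUCTION}

Room-temperature superfluorescence in hybrid perovskites \cite{Bil22} has been attributed to exciton--phonon solitons \cite{Bil25,Gla26a}. In the theory of Ref.~\cite{Gla26a}, eliminating the longitudinal optical (LO) phonons leaves a two-dimensional (2D) nonlocal nonlinear Schr\"odinger (NLS) equation with a stable fundamental soliton. Superfluorescence has also been seen in superlattices (SLs) of quasi-2D layers \cite{Wil25}, and Gladkij, Rosanov and Fainberg have extended the equation to this geometry \cite{GRF}. They found that tunnelling turns the soliton into a breather, which keeps its in-plane profile while its weight moves between the layers.

That solution rests on a symmetry. The nonlinear potential of Ref.~\cite{GRF} is generated by the density summed over all layers and acts equally on each of them. A unitary rotation then removes the tunnelling, as in other linearly coupled systems of Manakov type \cite{BP,Dec}. The symmetry is lost if the phonons are confined to the layers, or if their field decays with distance. The oscillating layer densities can then drive radiation, and the upper miniband components of the soliton are resonant with the continuum of the lower ones. Energy conservation alone gives no protection, because at strong tunnelling the energy stored in the miniband far exceeds the binding energy.

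Existing theory does not settle whether a breather survives. For two strongly coupled NLS equations, convergence to an averaged system has been proved on fixed time intervals \cite{AW}, and multiscale expansions indicate stable breathers for times polynomial in the coupling \cite{Bar}. Exponential estimates are known for analytic initial data \cite{MS}, for single-frequency averaging on a torus or in a harmonic trap \cite{CCMM}, and for data exponentially close to a finite-dimensional manifold in a multiple-well trap \cite{BS}. The prethermalization theorem for lattice systems \cite{ADHH} requires bounded local energies, which excludes particles in free space \cite{Ho}.

Here we prove that breathers exist and remain stable for exponentially long times in the layer-resolved equation, on the whole plane and for arbitrary small perturbations of finite energy. The main new step concerns fast in-plane waves, for which perturbation theory fails. We show that their interaction with the exciton cloud stays small even when it is integrated over an exponentially long time.

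\textbf{Layer-resolved model.} Let $\psi_n(x,t)$, with $x\in\mathbb R^2$ and $n=1,\dots,N$, be the exciton amplitude in layer $n$, where $N\ge2$. In dimensionless units we consider
\begin{equation}
i\partial_t\psi_n=-\Delta\psi_n+J(\T\psi)_n-U_n\psi_n,\qquad U_n=\sum_mW_{nm}*|\psi_m|^2 .
\label{nls}
\end{equation}
The tunnelling matrix $\T$ is real, symmetric and tridiagonal, with nonzero off-diagonal entries. Its eigenvalues $\eps_K$, the miniband levels, are therefore simple, and its real orthonormal eigenvectors satisfy $u_K(1)\ne0$. The uniform SL has $\T_{nm}=\delta_{|n-m|,1}$ and $\eps_K=2\cos[\pi K/(N+1)]$.

We make two assumptions on the Fourier transform of the kernel.
\begin{itemize}
\item[(A1)] The matrix $\hat W(k)$ is real, symmetric, even in $k$ and positive semidefinite. Its entries are nonnegative, and $\hat W_{11}\not\equiv0$.
\item[(A2)] For some $\sigma>0$, the functions $e^{\sigma|k|}\partial^\beta\hat W(k)$ are integrable for all weak derivatives of order $|\beta|\le3$.
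\end{itemize}
The in-plane kernel of Refs.~\cite{Gla26a,GRF} is $w(x)\propto(1-|x|^2)e^{-|x|^2}$. It changes sign, and $\hat w(k)\propto|k|^2e^{-|k|^2/4}$. Both assumptions hold for
\begin{equation}
\hat W_{nm}=\hat w,\qquad \hat W_{nm}=\hat w\,\delta_{nm},\qquad \hat W_{nm}=\hat w\,e^{-|k|d|n-m|}.
\label{examples}
\end{equation}
The first choice is the model of Ref.~\cite{GRF}. The second describes phonons confined to single layers. The third has the Coulomb form factor of a stack with period $d$.

Write $\|\cdot\|$ for the $L^2$ norm and $\|\psi\|_{H^1}^2=\|\psi\|^2+\|\nabla\psi\|^2$. Since $W$ and $\nabla W$ are bounded, Eq.~(\ref{nls}) has a unique global solution for all data in $H^1$. It conserves the norm $M=\|\psi\|^2$ and the energy
\begin{equation}
H=H_0+J(\psi,\T\psi)+P,\qquad H_0=\|\nabla\psi\|^2,\qquad P=-\tfrac12V(\rho,\rho).
\end{equation}
Here $\rho_n=|\psi_n|^2$, and $V(\rho,\rho')=\sum_{nm}\iint W_{nm}(x-y)\rho_n(x)\rho'_m(y)\,dx\,dy$ is a positive semidefinite form.

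\section*{RESULTS}

\subsection*{Averaged energy and protected populations}

Tunnelling alone generates the motion $e^{-i\theta\T}\psi$, with fast time $\theta=Jt$. We write $\rho_n(x,\theta)$ for the layer densities along this motion, and an overbar for the long-time mean over $\theta$. The averaged energy is
\begin{equation}
\E=H_0+\overline P .
\end{equation}

Let $\psi^K=u_K\cdot\psi$, and let $I_K=\|\psi^K\|^2$ be the population of level $K$. A scattering process changes the populations by an integer vector $\nu$ with $\sum_K\nu_K=0$. It is resonant if $\nu\cdot\eps=0$. Let $\B\subset\mathbb R^N$ be the space of vectors orthogonal to all resonant $\nu$. We call the combinations
\begin{equation}
Q_b=\sum_Kb_KI_K,\qquad b\in\B,
\end{equation}
the protected populations. They always include the norm $M$ and the tunnelling energy $Q_\eps=(\psi,\T\psi)$. Our last assumption is a Diophantine condition.
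\begin{itemize}
\item[(A3)] There are $\gamma>0$ and $\tau\ge0$ such that $|\nu\cdot\eps|\ge\gamma|\nu|_1^{-\tau}$ for every nonresonant integer vector $\nu$ with $\sum_K\nu_K=0$.
\end{itemize}
We show below that every uniform SL satisfies (A3). From now on we assume (A1)--(A3) and put
\[
\alpha=\frac1{\tau+2}.
\]

\textbf{Theorem 1.} \emph{For every $E_0$ there are $c,C,J_0>0$ with the following property. If $J\ge J_0$ and $\|\psi(0)\|_{H^1}\le E_0$, then}
\begin{equation}
|\E(\psi(t))-\E(\psi(0))|+\max_{b\in\B,\,|b|=1}|Q_b(\psi(t))-Q_b(\psi(0))|\le CJ^{-\alpha}
\quad\text{\emph{for}}\quad|t|\le e^{cJ^\alpha}.
\label{thm1}
\end{equation}

The theorem does not require small data, a weak nonlinearity or closeness to a soliton. It says that the energy of order $J$ stored in the miniband stays unavailable to the in-plane motion for an exponentially long time.

\subsection*{Existence and stability of breathers}

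Fix a norm $M$ and level weights $p_K\ge0$ with $\sum_Kp_K=1$. Let $\G$ be the set of minimizers of $\E$ over all $\phi\in H^1$ that satisfy
\begin{equation}
Q_b(\phi)=M\,b\cdot p\qquad\text{for all }b\in\B .
\label{constraint}
\end{equation}
This set is invariant under translations and under $e^{-i\theta\T}$, and it does not depend on $J$. Put $d_p=\min_K|p\cdot\eps-\eps_K|$.

\textbf{Theorem 2.} \emph{There is $M_*$, depending only on $W$ and $\T$, such that the following holds for all $M\ge M_*$ and all $p$.}

\emph{(i) Existence. The set $\G$ is nonempty, and it is compact in $H^1$ up to translations.}

\emph{(ii) Stability. There are $c,C>0$ such that for every $\eta\in(0,1)$ one can find $\delta,J_0>0$ with this property. If $J\ge J_0$ and $\mathrm{dist}_{H^1}(\psi(0),\G)\le\delta$, then}
\begin{equation}
\mathrm{dist}_{H^1}(\psi(t),\G)\le\eta\qquad\text{\emph{for}}\quad|t|\le e^{cJ^\alpha}.
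\label{stab}
\end{equation}
\emph{For each such $t$ there is $\phi\in\G$ with}
\begin{equation}
\|\psi(t+t')-e^{-iJt'\T}\phi\|\le\eta+C|t'|^{1/2},\qquad|t'|\le1 .
\label{window}
\end{equation}

\emph{(iii) Breathing. Suppose that no state confined to a single level satisfies Eq.~(\ref{constraint}), as is the case when $d_p>0$. Then there is $a_0>0$ such that, for small $\eta$ and large $J$, the density $|\psi_1|^2$ changes by at least $a_0$ in $L^1$ within every interval $[t,t+1/J]$ with $|t|\le e^{cJ^\alpha}$.}

\emph{(iv) Amplitude. If the matrix $W(0)$ is positive definite, the layer populations $m_n(\theta)=\int\rho_n(x,\theta)\,dx$ of every $\phi\in\G$ satisfy}
\begin{equation}
\sum_n\overline{(m_n-\overline{m_n})^2}\ge c_1d_p^2M^2-C_1M^{3/2},
\label{amp}
\end{equation}
\emph{where $c_1,C_1>0$ depend only on $W$ and $\T$.}

Part (iv) applies to the second and third kernels in Eq.~(\ref{examples}). At large norm, a finite fraction of the whole exciton population therefore moves between the layers.

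Some lower bound on $M$ is unavoidable. The Gagliardo--Nirenberg inequality gives $|\overline P|\le CMH_0$. For small $M$ the energy $\E$ is then positive, while spreading a state out makes it tend to zero, so there is no minimizer.

\subsection*{Dependence of the lifetime on the number of layers}

In a uniform SL with $N=2$ or $3$, every $\nu\cdot\eps$ is an integer multiple of $1$ or $\sqrt2$, respectively. Hence $\tau=0$, and the lifetime is at least $\exp(c\sqrt J)$. For $N=2$ both level populations are protected. For $N=3$ the protected quantities are $M$ and $I_1-I_3$.

For general $N$, the numbers $2\cos[\pi K/(N+1)]$ are algebraic integers in a field of degree $q=\varphi(2N+2)/2\le(N+1)/2$, where $\varphi$ is Euler's function. All their conjugates lie in $[-2,2]$. The product of the $q$ conjugates of a nonzero $\nu\cdot\eps$ is a nonzero integer, so $|\nu\cdot\eps|\ge(2|\nu|_1)^{1-q}$. Thus (A3) holds with $\tau=q-1$, and
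\begin{equation}
\alpha=\frac1{q+1}\ge\frac2{N+3}.
\end{equation}
For example, $\alpha=1/3$ for five layers.

For nonuniform SLs, almost every spectrum $\eps$ has no resonances and satisfies (A3) with any $\tau>N-2$. All $N$ populations are then protected and can be prescribed freely.

\subsection*{The layer-independent limit}

When $W_{nm}=w$, the interaction depends only on the total density. Both $\E=H_0+P$ and all the $I_K$ are then exactly conserved. The proof of Theorem 2(ii) consequently gives stability for every $J$ and for all times.

In this case, let $\phi\in\G$ and $f=|\phi|$. Since $\|\nabla f\|\le\|\nabla\phi\|$, the state $fv$ lies in $\G$ for every $v\in\mathbb C^N$ with $|u_K\cdot v|^2=p_K$, and $f$ minimizes the single-layer energy. If $\mu$ is its Lagrange multiplier, then
\begin{equation}
\psi=e^{i\mu t}f(x)\,e^{-iJt\T}v
\end{equation}
solves Eq.~(\ref{nls}) exactly. For $p_K=1/N$ this is the form of the breather of Ref.~\cite{GRF}. Its family is thus orbitally stable for $M\ge M_*$, also against nonradial perturbations.

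\section*{DISCUSSION}

The breathers of Ref.~\cite{GRF} do not depend on the symmetry that was used to find them. When the interaction distinguishes the layers, strong tunnelling replaces the lost conservation laws by approximate ones that last exponentially long. The layer-resolved interaction also favours breathing. Because $V$ is positive semidefinite, an oscillating density has an averaged interaction energy no higher than that of its time average. Equation~(\ref{amp}) shows that this locks the miniband components together. This supports the proposal of Ref.~\cite{GRF} to use breathing as a signature of interlayer tunnelling.

The results have several limits. Theorem 2 concerns the family $\G$, within which the position and phases may drift, and it does not assert that exactly periodic solutions exist without the symmetry. In a uniform SL with $N\ge3$ only the protected populations are prescribed. We therefore do not claim that the state with all $I_K$ equal is stable for a general kernel. The constants are not optimized, and we do not know whether $\alpha$ is sharp.

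Finally, Eq.~(\ref{nls}), like the NLS equation of Ref.~\cite{GRF}, treats the lattice response as instantaneous and conservative. For layer-resolved coupling this is an additional modelling assumption once $J$ exceeds the phonon frequency. Retardation and damping are not covered.

\section*{METHODS}

The proof of Theorem 1 splits the field at an in-plane momentum $\Lambda$. Lemma 1 controls the waves above $\Lambda$, Lemma 2 treats the interaction below $\Lambda$, and Lemma 3 joins the two. Until Theorem 1 is proved, we work with states satisfying $\|\psi\|_{H^1}\le E$. The constants $c,C$ may depend on $E$, $W$ and $\T$, but not on $J$ or $\Lambda$.

Let $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\chi_\lambda=\chi(D/\lambda)$, where $\chi$ is smooth and radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. We use the local norms
\[
[f]_y^2=\int h(x-y)|f(x)|^2dx,\qquad h(x)=\langle x\rangle^{-3}.
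\]
Convolution with a kernel $g$ is bounded in $[\,\cdot\,]_y$, uniformly in $y$, whenever $\int\langle x\rangle^{3/2}|g|\,dx<\infty$. This applies to $\chi_\lambda$, uniformly in $\lambda\ge1$. Splitting the integral at $|y|=|x|/2$ gives
\begin{equation}
h(\cdot/\ell)*h\le C\,h(\cdot/\ell)\quad(\ell\ge1),\qquad\text{and also}\quad h\le C\,h*h .
\label{hh}
\end{equation}
Assumption (A2) implies $|W|+|\nabla W|\le Ch$. We put $\psi^>=(1-\chi_{\Lambda/16})\psi$ and
\begin{equation}
\Theta=\int[\psi]_y^2\left([\nabla\psi^>]_y^2+\Lambda^2[\psi^>]_y^2\right)dy .
\end{equation}

\subsection*{Interaction of fast waves with the exciton cloud}

The following lemma is a smoothing estimate in the sense of Kato \cite{Kato}, with the density of the solution as the weight. The weight is controlled by a transport identity of the kind used in interaction Morawetz estimates \cite{CKSTT,PV}.

\textbf{Lemma 1.} \emph{Let $\Lambda$ be large, and let $\psi$ solve Eq.~(\ref{nls}) with $\|\psi\|_{H^1}\le E$ on $[0,t_1]$. If $t_1\le e^{c\Lambda}$, then $\int_0^{t_1}\Theta\,dt\le C$.}

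\emph{Proof.} Choose $\zeta\in C_c^\infty((-1,1)^2)$ whose integer translates sum to one, and put $\Pi_k=\zeta(D-k)$ for $k\in\mathbb Z^2$. Define
\[
\varrho=h*|\psi|^2\le M,\qquad X_k^2=\int_0^{t_1}\!\!\int\varrho\,|\Pi_k\psi|^2dx\,dt .
\]
Then $\sum_k\langle k\rangle^2X_k^2\le Ct_1$.

The kernel of $e^{it\Delta}\Pi_k$ is bounded by a constant times
\[
G_k(t,x)=\langle t\rangle^{-1}h\big((x-2kt)/\langle t\rangle\big).
\]
Indeed, a Galilean boost reduces the claim to $k=0$. For $|t|\le1$ the kernel is uniformly Schwartz. For $|t|\ge1$ its modulus is $C|t|^{-1}$ times that of the Fourier transform of the uniformly Schwartz function $e^{i|y|^2/4t}\check\zeta(y)$, evaluated at $x/2t$.

We claim that, for $k\ne0$,
\begin{equation}
\sup_{t\in[0,t_1],\,x}\int_0^{t_1}\!\!\int G_k(t-s,x-y)\varrho(s,y)\,dy\,ds\le C\lambda_k,\qquad\lambda_k=\frac{\log(2+t_1)}{|k|}.
\label{schur}
\end{equation}
By Eq.~(\ref{hh}) we may replace $\varrho$ by $|\psi|^2$. Split the $s$ integral into at most $C\log(2+t_1)$ ranges $\ell\le\langle t-s\rangle<2\ell$, with $\ell=1,2,4,\dots$. On each range,
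\[
G_k\le\frac C{\ell(1+z^2)},\qquad z=\frac{\mathbf e\cdot(x-y)-2|k|(t-s)}\ell,\qquad\mathbf e=\frac k{|k|}.
\]
The total density obeys $\partial_s|\psi|^2+\nabla\cdot j=0$, with $j=2\,\mathrm{Im}\sum_n\psi_n^*\nabla\psi_n$ and $\|j\|_{L^1}\le2E^2$. The tunnelling term drops out of this identity. Hence
\[
\frac d{ds}\int\arctan(z)\,|\psi|^2dy=\int\frac{2|k||\psi|^2-\mathbf e\cdot j}{\ell(1+z^2)}\,dy .
\]
Integrating over the part of $[0,t_1]$ where $|t-s|\le2\ell$ gives
\[
2|k|\iint\frac{|\psi|^2}{\ell(1+z^2)}\,dy\,ds\le\pi M+8E^2 .
\]
Summing over $\ell$ proves Eq.~(\ref{schur}).

By Schur's test with the test function $\varrho^{1/2}$, the operator with kernel $\varrho^{1/2}G_k\varrho^{1/2}$ has norm at most $C\lambda_k$ on $L^2([0,t_1]\times\mathbb R^2)$. The same argument applies to a slightly wider cutoff. The $TT^*$ argument then gives
\[
\|\varrho^{1/2}e^{it\Delta}\Pi_kf\|_{L^2_{t,x}}\le C\lambda_k^{1/2}\|\Pi_kf\|.
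\]

Assumption (A2) gives $|\Pi_lW|\le Ce^{-\sigma|l|}h$, and so $|\Pi_lU_n|\le Ce^{-\sigma|l|}\varrho$. Comparing Fourier supports, we can write
\[
\Pi_k(U\psi)=\Pi_kF_k,\qquad|F_k|\le C\varrho\sum_le^{-\sigma|k-l|}|\Pi_l\psi| .
\]
In Duhamel's formula the tunnelling appears only through unitary $N\times N$ matrices. Therefore
\begin{equation}
X_k\le C\lambda_k^{1/2}\|\Pi_k\psi(0)\|+C\lambda_k\sum_le^{-\sigma|k-l|}X_l .
\label{cascade}
\end{equation}

Introduce the weights $v_k=\langle k\rangle\min\{1,e^{\sigma(|k|-\Lambda/32)/2}\}$, which satisfy $v_k\le Ce^{3\sigma|k-l|/4}v_l$. For $|k|\ge\Lambda/64$ we have $\lambda_k\le128c$, and we use Eq.~(\ref{cascade}). For $|k|<\Lambda/64$ we use $v_k\le\langle k\rangle e^{-\sigma\Lambda/128}$. Young's inequality gives
\[
\|vX\|_{\ell^2}\le C+Cc\,\|vX\|_{\ell^2}+Ct_1^{1/2}e^{-\sigma\Lambda/128}.
\]
The left side is finite. For small $c$ we conclude that $\sum_{|k|\ge\Lambda/32}\langle k\rangle^2X_k^2\le C$.

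It remains to sum over $k$. Convolving $h^{1/2}$ with a nonzero, nonnegative, band-limited Schwartz function gives a band-limited function comparable to $h^{1/2}$. By Plancherel's theorem, pieces with spectra in different cubes are therefore almost orthogonal in $[\,\cdot\,]_y$. Only cubes with $|k|\ge\Lambda/32$ contribute to $\psi^>$, so
\[
[\nabla\psi^>]_y^2+\Lambda^2[\psi^>]_y^2\le C\sum_{|k|\ge\Lambda/32}\langle k\rangle^2[\Pi_k\psi]_y^2 .
\]
Multiply by $[\psi]_y^2$, integrate over $y$ and $t$, and use $h*h\le Ch$. \hfill$\square$

\subsection*{Removal of the oscillating terms}

Put $P_\Lambda(\psi)=P(\chi_\Lambda\psi)$ and $H_\Lambda=JQ_\eps+H_0+P_\Lambda$. The Poisson bracket is $\{F,G\}=2\,\mathrm{Im}(\nabla F,\nabla G)$, with $\nabla F=\delta F/\delta\psi^*$, so that $\dot F=\{F,H\}$. We follow the iteration of Refs.~\cite{Nei,BGG,ADHH} and represent polynomials by many-body operators, as in Ref.~\cite{FKP}. The norm is chosen to keep track of locality in both position and momentum.

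Consider series
\[
F=\sum_{r\ge1}(\psi^{\otimes r},\mathbf F_r\psi^{\otimes r}).
\]
Here $\mathbf F_1$ is a Hermitian layer matrix. For $r\ge2$, $\mathbf F_r$ is a bounded self-adjoint operator on $L^2(\mathbb R^2;\mathbb C^N)^{\otimes r}$, supported on momenta $|\xi|\le2\Lambda$ in each factor. Let $\kappa=\sigma/26$, and define
\[
|\mathbf F|_*=\sup_{j,v}\|v_j\mathbf Fv_j^{-1}\|,\qquad v\in\{1,\ e^{\kappa|D|}\}\cup\{h^{1/2}(\cdot-y):y\in\mathbb R^2\},
\]
where $v_j$ acts on the $j$th factor. This norm is submultiplicative. Let $\mathbf F_r(z)$ be the conjugate of $\mathbf F_r$ by $\exp(-iz\sum_j\Delta_j)$. With $M_1=\max(1,E^2)$ and $0\le s\le3$, put
\begin{equation}
\|F\|_s=\sum_r(M_1e^s)^r\,\inf\sup_{|z|\le\kappa s/\Lambda}|\mathbf F_r(z)|_* .
\end{equation}
The infimum is over operators that represent the same polynomial.

For $\|\psi\|^2\le M_1$ we have $|F(\psi)|\le\|F\|_1$. Moreover $\nabla F=\A\psi$, where $\A$ is the sum over $r$ and $j$ of the expectations of $\mathbf F_r$ in all factors but the $j$th. Taking nearly optimal representatives, we get
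\begin{equation}
\|v\A v^{-1}\|\le2\|F\|_1\qquad\text{for every weight }v\text{ above}.
\label{local}
\end{equation}

We first check that $\|P_\Lambda\|_3\le C$. The operator representing $P_\Lambda$ is an integral over $k$ of $\hat W_{nm}(k)$ times layer projections and the tensor product of $\chi_\Lambda e^{ik\cdot x}\chi_\Lambda$ and $\chi_\Lambda e^{-ik\cdot x}\chi_\Lambda$. After conjugation the first of these becomes $e^{ik\cdot x}g(D)$, where
\[
g(\xi)=\chi(\xi/\Lambda)\,\chi((\xi+k)/\Lambda)\,e^{izk\cdot(2\xi+k)} .
\]
On the support of $g$ we have $|2\xi+k|\le4\Lambda$. For $|z|\le3\kappa/\Lambda$ and $|\beta|\le4$, it follows that
\[
|\partial^\beta g|\le C\Lambda^{-|\beta|}\langle k\rangle^{|\beta|}e^{12\kappa|k|}.
\]
The kernel of $g(D)$ is thus at most $C\langle k\rangle^4e^{12\kappa|k|}\Lambda^2\langle\Lambda x\rangle^{-4}$, which controls the spatial weights. The momentum weight costs a factor $e^{\kappa|k|}$. The tensor product therefore has norm at most $C\langle k\rangle^4e^{25\kappa|k|}$, and (A2) gives the claim.

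\textbf{Lemma 2.} \emph{There is $c_0>0$ such that the following holds for every positive integer $\Lambda$ with $\Lambda^{\tau+2}\le c_0J$. There are series $\I_b$, $b\in\B$, and $G$ such that $H_\Lambda=J\I_\eps+H_0+G$ and}
\begin{equation}
\|\I_b-Q_b\|_1\le\frac{C|b|}J,\qquad\|\{\I_b,H_\Lambda\}\|_1\le C|b|2^{-\Lambda},\qquad\|G-\overline{P_\Lambda}\|_1\le C\Big(\frac\Lambda J+2^{-\Lambda}\Big).
\label{nf}
\end{equation}

\emph{Proof.} We use four estimates.

(a) The bracket of terms of degrees $r$ and $r'$ has degree $r+r'-1$. It is represented by a sum of $rr'$ commutators, each sharing one tensor factor. Since $re^{-\delta r}\le1/(e\delta)$,
\[
\|\{F,F'\}\|_s\le(\delta\delta')^{-1}\|F\|_{s+\delta}\|F'\|_{s+\delta'} .
\]

(b) Up to sign, the bracket with $H_0$ is the derivative $d\mathbf F_r/dz$. Cauchy's estimate gives
\[
\|\{H_0,F\}\|_{s-\delta}\le\frac\Lambda{\kappa\delta}\|F\|_s .
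\]

(c) Conjugation by $e^{i\theta\T}$ in every factor preserves the norm. Under this conjugation, $\mathbf F_r$ is a finite sum of harmonics with frequencies $\nu\cdot\eps$, where $\sum_K\nu_K=0$ and $|\nu|_1\le2r$. Hence $\|\overline F\|_s\le\|F\|_s$, and $\{Q_b,\overline F\}=0$ for $b\in\B$. By (A3), all nonzero frequencies have modulus at least $\gamma_r=\gamma(2r)^{-\tau}$.

Choose an odd integrable function $g_0$ with $\hat g_0(\omega)=1/\omega$ for $|\omega|\ge1$. Integrate the conjugates of $\mathbf F_r$ against $g_0(\gamma_r\theta)$. This removes the mean and divides every other harmonic by its frequency, and it increases the norm by a factor of at most $C/\gamma_r$. The equation $\{Y,JQ_\eps\}=\overline F-F$ therefore has a solution with
\[
\|Y\|_{s-\delta}\le CJ^{-1}\delta^{-\tau}\|F\|_s .
\]

(d) Let $L=\{Y,\cdot\}$. Apply (a) $k$ times, each time with a loss of at least $\delta/2$ on $Y$ and a loss of $\delta/2k$ on the other factor. Since $k^k\le e^kk!$,
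\[
\|L^kF\|_{s-\delta}\le k!\,a^k\|F\|_s,\qquad a=4e\|Y\|_s/\delta^2 .
\]

For $0\le j<\Lambda$, put $\delta_j=[(j+1)^{-2}+\Lambda^{-1}]/9$, and let $s_0=3$ and $s_{j+1}=s_j-3\delta_j$. Then $s_\Lambda>2.1$ and $\delta_j^{-1}\le9\min\{(j+1)^2,\Lambda\}$.

Start from $Z_0=0$ and $R_0=P_\Lambda$. At step $j$, solve $\{Y_j,JQ_\eps\}=\overline{R_j}-R_j$ and put $L_j=\{Y_j,\cdot\}$. Each $Y_j$ starts at degree two, so $L_j$ raises the degree. Thus $e^{\pm L_j}$ are defined degree by degree, are inverse to each other and preserve brackets. We have
\[
e^{L_j}(JQ_\eps+H_0+Z_j+R_j)=JQ_\eps+H_0+Z_{j+1}+R_{j+1},
\]
where $Z_{j+1}=Z_j+\overline{R_j}$ and
\[
R_{j+1}=(e^{L_j}-1)(H_0+Z_j+R_j)+\sum_{k\ge1}\frac{L_j^k(\overline{R_j}-R_j)}{(k+1)!}.
\]

Assume inductively that $\|R_j\|_{s_j}\le2^{-j}\|P_\Lambda\|_3$ and $\|Z_j\|_{s_j}\le(2-2^{1-j})\|P_\Lambda\|_3$. By (c),
\begin{equation}
\|Y_j\|_{s_j-\delta_j}\le CJ^{-1}\delta_j^{-\tau}\|R_j\|_{s_j}.
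\label{Y}
\end{equation}
The number $a$ in (d) is then at most $C\Lambda^{\tau+2}/J\le1/2$. Estimates (b) and (d) give
\[
\|R_{j+1}\|_{s_{j+1}}\le C(\delta_j^{-2}+\Lambda\delta_j^{-1})\|Y_j\|_{s_j-\delta_j}\le\frac{C\Lambda}{J\delta_j^{\tau+1}}\|R_j\|_{s_j}\le\tfrac12\|R_j\|_{s_j}
\]
for small $c_0$. This closes the induction. The step $j=0$ also gives $\|R_1\|_{s_1}\le C\Lambda/J$, and so $\|Z_\Lambda-\overline{P_\Lambda}\|_2\le C\Lambda/J$.

Let $\Psi=e^{-L_0}\cdots e^{-L_{\Lambda-1}}$. Expand $\Psi-1$ as a telescoping sum. The $j$th factor needs a loss of $\delta_j$, or of $2\delta_j$ when it acts on $H_0$, and $\sum_j2\delta_j<1$. Since $\sum_j2^{-j}\delta_j^{-\tau-2}\le C$, Eq.~(\ref{Y}) with (b) and (d) gives
\[
\|(\Psi-1)F\|_1\le CJ^{-1}\|F\|_2,\qquad\|(\Psi-1)H_0\|_1\le C\Lambda/J .
\]
Define $\I_b=\Psi Q_b$ and $G=\Psi(H_0+Z_\Lambda+R_\Lambda)-H_0$. Then $H_\Lambda=J\I_\eps+H_0+G$ and $\{\I_b,H_\Lambda\}=\Psi\{Q_b,R_\Lambda\}$. The bounds (\ref{nf}) follow, with (a) used for the last bracket. \hfill$\square$

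\subsection*{Error due to the momentum cutoff}

\textbf{Lemma 3.} \emph{For $\Lambda\ge16$ and every series $F$,}
\begin{equation}
|\{F,P-P_\Lambda\}|\le C\|F\|_1(\Lambda^{-2}\Theta+e^{-c\Lambda}),\qquad|\{H_0,P-P_\Lambda\}|\le C(\Lambda^{-1}\Theta+e^{-c\Lambda}).
\end{equation}

\emph{Proof.} Let $W'$ be an entry of $W$ or one of its first derivatives. Consider
\[
S=\iint W'(x-y)(f_1^*f_2)(x)(f_3^*f_4)(y)\,dx\,dy,
\]
where $f_1$ contains only momenta $|\xi|\ge\Lambda$. The product $f_1^*\chi_{\Lambda/4}f_2$ contains only momenta $|k|\ge\Lambda/2$. By (A2), its contribution is at most $Ce^{-c\Lambda}\prod_i\|f_i\|$. For the rest we use $|W'|\le Ch*h$ and the Cauchy--Schwarz inequality:
\begin{equation}
|S|\le C\int[f_1]_y\,[(1-\chi_{\Lambda/4})f_2]_y\,[f_3]_y[f_4]_y\,dy+Ce^{-c\Lambda}\prod_i\|f_i\| .
\label{four}
\end{equation}
Integrals of this type are also at most $C\prod_i\|f_i\|$. An exponentially small $L^2$ error in any factor thus gives an exponentially small error in Eq.~(\ref{four}).

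By telescoping, $P-P_\Lambda$ is a finite sum of such forms. One argument of each carries $1-\chi_\Lambda$, and the others carry $1$ or $\chi_\Lambda$. After relabelling and complex conjugation, the distinguished argument is $f_1$.

Taking the bracket with $F$ replaces one copy of $\psi$ by $\pm i\A\psi$. By Eq.~(\ref{local}), $[\A f]_y\le2\|F\|_1[f]_y$. Using the momentum weight in Eq.~(\ref{local}), we also have, for $\lambda\ge\Lambda/4$,
\[
\|(1-\chi_\lambda)\A(\psi-\psi^>)\|\le C\|F\|_1e^{-\kappa\Lambda/8}.
\]
Up to exponentially small errors, the first two factors in Eq.~(\ref{four}) are therefore controlled by $[\psi^>]_y$, and the last two by $[\psi]_y$. This proves the first bound.

Up to sign, the bracket with $H_0$ is the time derivative along the free evolution. That evolution commutes with the cutoffs and satisfies
\[
\partial_t(f^*g)=i\nabla\cdot(f^*\nabla g-g\nabla f^*).
\]
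Integration by parts gives forms with kernel $\nabla W$ and exactly one gradient. If the gradient falls on $f_1$ or $f_2$, the integrand in Eq.~(\ref{four}) is at most $C[\nabla\psi^>]_y[\psi^>]_y[\psi]_y^2$. Otherwise it is at most
\[
C[\psi^>]_y^2[\psi]_y\big(\Lambda[\psi]_y+[\nabla\psi^>]_y\big).
\]
Since $[\psi^>]_y\le C[\psi]_y$, both expressions have integral at most $C\Theta/\Lambda$. \hfill$\square$

\emph{Proof of Theorem 1.} By time reversal it suffices to take $t\ge0$. Let $\Lambda=\lfloor(c_0J)^\alpha\rfloor$. We have $|\overline P|\le CM^2$. As long as $\E$ stays within $1$ of its initial value, it follows that $\|\psi\|_{H^1}\le E$, where $E$ depends only on $E_0$ and $W$. Let $[0,t_1]$ be such an interval, with $t_1\le e^{c\Lambda}$.

Since $H=H_\Lambda+(P-P_\Lambda)$ and $H_0+G=H_\Lambda-J\I_\eps$,
\begin{align*}
\frac d{dt}\I_b&=\{\I_b,H_\Lambda\}+\{\I_b,P-P_\Lambda\},\\
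\frac d{dt}(H_0+G)&=-J\{\I_\eps,H_\Lambda\}+\{H_0+G,P-P_\Lambda\}.
\end{align*}
These identities hold for $H^1$ solutions, because $e^{-it\Delta}\psi$ is continuously differentiable in $H^1$. For $|b|=1$, Lemmas 2 and 3 bound both right sides by $C\Theta/\Lambda+CJe^{-c'\Lambda}$, with some $c'>0$. We decrease $c$ so that $c\le c'/2$, and recall that $J\le C\Lambda^{\tau+2}$. By Lemma 1, both quantities then change by at most $C/\Lambda$ on $[0,t_1]$.

Finally, $|\overline P-\overline{P_\Lambda}|\le C\|(1-\chi_\Lambda)\psi\|\le C/\Lambda$. Together with Eq.~(\ref{nf}) and $\Lambda^2\le CJ$, this shows that $\E$ and $Q_b$ change by at most $C/\Lambda$. For large $J$ this is less than $1$. By continuity, $t_1$ can be taken equal to $e^{c\Lambda}$. \hfill$\square$

\subsection*{Minimizers of the averaged energy}

We use concentration compactness and the stability argument of Cazenave and Lions \cite{CL}. The several constraints and the sign-changing kernel require a separate proof that no part of the norm escapes. In Lemma 4 and in the proof of part (iv), constants depend only on $W$ and $\T$, and $M\ge1$. Let $\E_{\min}$ be the infimum of $\E$ under Eq.~(\ref{constraint}).

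\textbf{Lemma 4.} \emph{Let $M\ge M_*$. Suppose that $Q_b(\phi_j)\to Mb\cdot p$ for all $b\in\B$ and that $\limsup\E(\phi_j)\le\E_{\min}$. Then a subsequence of translates of $\phi_j$ converges in $H^1$ to an element of $\G$.}

\emph{Proof.} We begin with two elementary bounds. Put $\omega(x)=\min(|x|^2,1)$. Since $\hat W_{nm}\ge0$,
\begin{equation}
0\le W_{nm}(0)-W_{nm}(x)\le C\omega(x),\qquad W_{11}(0)-W_{11}(x)\ge c\,\omega(x).
\label{well}
\end{equation}
The last bound holds because $\int\hat W_{11}(k)(1-\cos k\cdot x)\,dk$ is positive for $x\ne0$, has a positive definite Hessian at zero and has a positive limit at infinity.

Next, for $v\ne0$ the function $(e^{-i\theta\T}v)_1$ is a nonzero exponential sum, because the levels are distinct and $u_K(1)\ne0$. A product of two such sums is again nonzero. By compactness of the unit sphere,
\begin{equation}
\overline{|(e^{-i\theta\T}v)_1|^2\,|(e^{-i\theta\T}v')_1|^2}\ge c|v|^2|v'|^2\qquad(v,v'\in\mathbb C^N).
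\label{overlap}
\end{equation}

\emph{Concentration.} Let $\Gamma(\phi)=\int\phi\phi^\dagger dx$. The layer populations $m_n(\theta)$ are the diagonal entries of $e^{-i\theta\T}\Gamma e^{i\theta\T}$. Put $\mathcal Q(\Gamma)=\overline{m\cdot W(0)m}$. Then
\begin{equation}
\E=H_0-\tfrac12\mathcal Q(\Gamma)+\tfrac12\sum_{nm}\iint[W_{nm}(0)-W_{nm}(x-y)]\,\overline{\rho_n(x)\rho_m(y)}\,dx\,dy .
\label{split}
\end{equation}

Choose orthonormal functions $f_1,\dots,f_N$, supported in $|x|\le M^{-1/4}$, with $\|\nabla f_n\|^2\le CM^{1/2}$. Let $\Gamma'\ge0$ be any matrix whose populations $u_K\cdot\Gamma'u_K$ satisfy the constraints. The trial state $\Gamma'^{1/2}(f_1,\dots,f_N)^{\mathrm t}$ has the matrix $\Gamma'$, and so
\begin{equation}
\E_{\min}\le-\tfrac12\mathcal Q(\Gamma')+CM^{3/2}.
\label{trial}
\end{equation}

Pass to a subsequence with $\Gamma(\phi_j)\to\Gamma'$, and call the limiting populations $I'_K$. For large $j$, Eqs.~(\ref{well})--(\ref{trial}) give
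\[
\|\nabla\phi_j\|^2+\iint\omega(x-y)|\phi_j(x)|^2|\phi_j(y)|^2dx\,dy\le CM^{3/2}.
\]
After translating each $\phi_j$, we therefore have $\int\omega|\phi_j|^2dx\le CM^{1/2}$. A subsequence converges weakly in $H^1$, and strongly in $L^2$ on bounded sets, to some $\phi$. The missing populations $\mu_K=I'_K-I_K(\phi)$ are nonnegative, and
\begin{equation}
\mu=\sum_K\mu_K\le CM^{1/2},\qquad\int\omega|\phi|^2dx\le CM^{1/2}.
\label{missing}
\end{equation}

\emph{No loss of norm.} The remainder $\phi_j-\phi$ tends to zero in $L^2$ on bounded sets, and $W$ vanishes at infinity. Hence $\E(\phi_j)=\E(\phi)+\E(\phi_j-\phi)+o(1)$. Since $\|\phi_j-\phi\|^2\to\mu$,
\begin{equation}
\E_{\min}\ge\E(\phi)-C\mu^2 .
\label{lower}
\end{equation}

We now put the missing norm back at the centre. For each $K$, choose a unit function $g_K$ in the span of $f_1,f_2$ that is orthogonal to $\phi^K$. Let $g=\sum_K\sqrt{\mu_K}\,g_Ku_K$. Both $\phi+g$ and $\phi-g$ have the populations $I'_K$, so both satisfy Eq.~(\ref{constraint}).

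Their densities have the form $\rho^\phi+\rho^g\pm\rho^\times$, where $\rho^\phi$ and $\rho^g$ are the densities of $\phi$ and $g$. Average the energy over the two signs, and discard the terms containing $V(\rho^g,\rho^g)$ and $V(\rho^\times,\rho^\times)$, which can only lower it. This gives
\[
\E_{\min}\le\E(\phi)+\|\nabla g\|^2-\overline{V(\rho^\phi,\rho^g)} .
\]
Here $\|\nabla g\|^2\le CM^{1/2}\mu$. Use Eqs.~(\ref{well}), (\ref{overlap}) and (\ref{missing}), together with $W_{nm}(0)\ge0$ and $\omega(x-y)\le2\omega(x)+2\omega(y)$. We find
\[
\overline{V(\rho^\phi,\rho^g)}\ge cW_{11}(0)(M-\mu)\mu-CM^{1/2}\mu .
\]
Comparison with Eq.~(\ref{lower}) yields $M\mu\le CM^{1/2}\mu$. For $M\ge M_*$, with $M_*$ large, this forces $\mu=0$.

Thus $\phi_j\to\phi$ in $L^2$, and $\phi$ satisfies the constraints. The interaction energies converge, so $\E(\phi)=\E_{\min}$ and $\|\nabla\phi_j\|\to\|\nabla\phi\|$. The convergence therefore holds in $H^1$. \hfill$\square$

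\emph{Proof of Theorem 2.} Part (i) follows directly from Lemma 4.

(ii) Take $c$ from Theorem 1, with $E_0=1+\sup_\G\|\phi\|_{H^1}$. Suppose that Eq.~(\ref{stab}) fails for some $\eta$. Then there are $J_j\to\infty$, data whose distance from $\G$ tends to zero, and times $|t_j|\le e^{cJ_j^\alpha}$ at which the distance exceeds $\eta$. By Theorem 1, the states $\psi_j(t_j)$ satisfy the hypotheses of Lemma 4. This is a contradiction.

Duhamel's formula gives $\psi(t+t')=e^{-iJt'\T}e^{it'\Delta}\psi(t)+O(|t'|)$ in $L^2$. Equation~(\ref{window}) now follows from $\|(e^{it'\Delta}-1)f\|\le C|t'|^{1/2}\|\nabla f\|$.

(iii) We first show that every $\phi\in\G$ is real analytic. Variation at fixed populations gives, for each occupied level,
\[
(-\Delta+\lambda_K)\phi^K=(\mathcal U\phi)^K,\qquad\mathcal U=\overline{e^{i\theta\T}U(x,\theta)e^{-i\theta\T}} .
\]
The $\lambda_K$ are now real Lagrange multipliers, $U(x,\theta)$ is the diagonal potential generated by $\rho(x,\theta)$, and $|\hat{\mathcal U}(k)|\le CM|\hat W(k)|$. Take the Fourier transform and multiply by $e^{\sigma\min(|\xi|,R)}$. By Young's inequality and (A2), the right side is bounded in $L^2$ by a constant times the same weighted norm of $\hat\phi$, uniformly in $R$. For large $|\xi|$ it is absorbed by the factor $|\xi|^2+\lambda_K$. Letting $R\to\infty$ gives $e^{\sigma|\xi|}\hat\phi\in L^2$, which proves analyticity.

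By hypothesis, at least two levels are occupied. Let $K$ and $L$ be the highest and the lowest. The frequency $\eps_K-\eps_L$ occurs exactly once in $\rho_1(x,\theta)$, with coefficient $u_K(1)u_L(1)\phi^K\phi^{L*}$. By analyticity this coefficient is not identically zero. Hence
\[
\max_{0\le\theta\le1}\|\rho_1(\cdot,\theta)-\rho_1(\cdot,0)\|_{L^1}>0 .
\]
This quantity is continuous and translation invariant. By (i), it is at least some $2a_0>0$ on all of $\G$. Equation~(\ref{window}) with $t'=\theta/J$ proves (iii).

(iv) Let $\phi\in\G$ have populations $I_K$. We have
\[
\mathcal Q=\overline m\cdot W(0)\overline m+\overline{(m-\overline m)\cdot W(0)(m-\overline m)} .
\]
The first term depends only on the populations, because $\overline{m_n}=\sum_KI_Ku_K(n)^2$.

Take $\Gamma'=vv^\dagger$, with $v=\sum_K\sqrt{I_K}\,e^{i\vartheta_K}u_K$. Averaged over the phases $\vartheta_K$, the variance of $m_1$ for $\Gamma'$ equals $\sum_{K\ne L}I_KI_Lu_K(1)^2u_L(1)^2$. This is at least $c\,d_p^2M^2$, because
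\[
\tfrac12\sum_{K,L}I_KI_L(\eps_K-\eps_L)^2=M\sum_KI_K(\eps_K-p\cdot\eps)^2\ge d_p^2M^2 .
\]
Fix phases for which the variance is at least this average. Equations~(\ref{split}) and (\ref{trial}) give $\mathcal Q(\Gamma(\phi))\ge\mathcal Q(\Gamma')-CM^{3/2}$. Cancelling the common first term and using the positive definiteness of $W(0)$ proves Eq.~(\ref{amp}). \hfill$\square$

\section*{DATA AND CODE AVAILABILITY}

All results are analytical. No data or code were produced.

\section*{REFERENCES}

\begin{thebibliography}{99}
\bibitem{Bil22} M. Biliroglu \emph{et al.}, ``Room-temperature superfluorescence in hybrid perovskites and its origins,'' \emph{Nature Photonics}, vol.~16, p.~324, 2022.
\bibitem{Bil25} M. Biliroglu \emph{et al.}, ``Unconventional solitonic high-temperature superfluorescence from perovskites,'' \emph{Nature}, vol.~642, p.~71, 2025.
\bibitem{Gla26a} A. A. Gladkij, N. A. Veretenov, N. N. Rosanov, B. A. Malomed, V. A. Osipov, and B. D. Fainberg, ``Stability of the quantum coherent superradiant states in relation to exciton-phonon interactions and the fundamental soliton in hybrid perovskites,'' \emph{Phys. Rev. B}, vol.~113, p.~195439, 2026.
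\bibitem{Wil25} A. J. Wildenborg \emph{et al.}, ``Superlattice-induced superfluorescence in quasi-2D metal halide perovskites,'' \emph{ACS Photonics}, vol.~12, p.~3476, 2025.
\bibitem{GRF} A. A. Gladkij, N. N. Rosanov, and B. D. Fainberg, ``Breathers in solitonic room-temperature superlattice-induced superfluorescence in quasi-2D perovskites,'' arXiv:2609.08513, 2026.
\bibitem{BP} P. A. B\'elanger and C. Par\'e, ``Soliton switching and energy coupling in two-mode fibers: Analytical results,'' \emph{Phys. Rev. A}, vol.~41, p.~5254, 1990.
\bibitem{Dec} B. Deconinck, P. G. Kevrekidis, H. E. Nistazakis, and D. J. Frantzeskakis, ``Linearly coupled Bose-Einstein condensates: From Rabi oscillations and quasiperiodic solutions to oscillating domain walls and spiral waves,'' \emph{Phys. Rev. A}, vol.~70, p.~063605, 2004.
\bibitem{AW} P. Antonelli and R. M. Weish\"aupl, ``Asymptotic behavior of nonlinear Schr\"odinger systems with linear coupling,'' arXiv:1303.6427, 2013.
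\bibitem{Bar} I. V. Barashenkov, S. V. Suchkov, A. A. Sukhorukov, S. V. Dmitriev, and Yu. S. Kivshar, ``Breathers in PT-symmetric optical couplers,'' \emph{Phys. Rev. A}, vol.~86, p.~053809, 2012.
\bibitem{MS} K. Matthies and A. Scheel, ``Exponential averaging for Hamiltonian evolution equations,'' \emph{Trans. Amer. Math. Soc.}, vol.~355, p.~747, 2003.
\bibitem{CCMM} F. Castella, Ph. Chartier, F. M\'ehats, and A. Murua, ``Stroboscopic averaging for the nonlinear Schr\"odinger equation,'' \emph{Found. Comput. Math.}, vol.~15, p.~519, 2015.
\bibitem{BS} D. Bambusi and A. Sacchetti, ``Exponential times in the one-dimensional Gross--Pitaevskii equation with multiple well potential,'' \emph{Commun. Math. Phys.}, vol.~275, p.~1, 2007.
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, ``A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems,'' \emph{Commun. Math. Phys.}, vol.~354, p.~809, 2017.
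\bibitem{Ho} W. W. Ho, T. Mori, D. A. Abanin, and E. G. Dalla Torre, ``Quantum and classical Floquet prethermalization,'' arXiv:2212.00041, 2022.
\bibitem{Kato} T. Kato, ``Wave operators and similarity for some non-selfadjoint operators,'' \emph{Math. Ann.}, vol.~162, p.~258, 1966.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, ``Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\mathbb R^3$,'' \emph{Comm. Pure Appl. Math.}, vol.~57, p.~987, 2004.
\bibitem{PV} F. Planchon and L. Vega, ``Bilinear virial identities and applications,'' \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, vol.~42, p.~261, 2009.
\bibitem{Nei} A. I. Neishtadt, ``The separation of motions in systems with rapidly rotating phase,'' \emph{J. Appl. Math. Mech.}, vol.~48, p.~133, 1984.
\bibitem{BGG} G. Benettin, L. Galgani, and A. Giorgilli, ``Realization of holonomic constraints and freezing of high frequency degrees of freedom in the light of classical perturbation theory. Part II,'' \emph{Commun. Math. Phys.}, vol.~121, p.~557, 1989.
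\bibitem{FKP} J. Fr\"ohlich, A. Knowles, and A. Pizzo, ``Atomism and quantization,'' \emph{J. Phys. A}, vol.~40, p.~3033, 2007.
\bibitem{CL} T. Cazenave and P.-L. Lions, ``Orbital stability of standing waves for some nonlinear Schr\"odinger equations,'' \emph{Commun. Math. Phys.}, vol.~85, p.~549, 1982.
\end{thebibliography}

\end{document}
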